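\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global limit theorem for parabolic equations\\ with a short-range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics, as $t+|x|+|y|\to\infty$, of the fundamental solution $p(t,x,y)$ of the heat equation with a decaying potential. The relative error tends to zero uniformly in both space variables. The dimension is arbitrary, and nothing is assumed about the sign of the potential or the spectrum of the stationary operator. If there is a positive eigenvalue, one formula holds everywhere, provided that the potential has an integrable decreasing radial majorant. If there is none, a first moment of the majorant is needed (with a logarithm in dimension two), and the answer is expressed through positive stationary solutions. Both decay conditions are sharp. This extends a theorem of Koralov and Vainberg, which requires a compactly supported potential, a positive eigenvalue, and bounded $y$.

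In the language of branching diffusions, we find the mean density of particles for all positions of the ancestor and of the observer.
\end{abstract}

\section{Introduction}

We study the fundamental solution $p(t,x,y)$ of the problem
\begin{equation}\label{eq}
\frac{\partial p}{\partial t}=\frac12\Delta p+v(x)p,\quad t>0,~x\in\R^d,\qquad p(0,x,y)=\delta_y(x).
\end{equation}
Here $d\ge1$, and the potential $v$ is real, bounded, measurable and short-range:
\begin{equation}\label{H1}
\int_0^\infty\bar v(r)\,dr<\infty,\qquad\text{where}\quad \bar v(r)=\sup_{|z|\ge r}|v(z)|.
\end{equation}
The essential spectrum of $L=\frac12\Delta+v$ is $(-\infty,0]$. Let $\lambda_0\ge0$ be the top of the spectrum, and let $k=\sqrt{2\lambda_0}$. If $\lambda_0>0$, it is a simple isolated eigenvalue, and $\psi$ denotes the positive eigenfunction with $\|\psi\|_{L^2}=1$.

Koralov and Vainberg \cite{KV} found the asymptotics of $p$ as $t+|x|\to\infty$ under three assumptions: $v$ is continuous with compact support, $\lambda_0>0$, and $y$ is bounded. Our purpose is to remove all three.

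Since $p$ is symmetric in $x$ and $y$, we assume that $|y|\le|x|$. Put
\[
\rho=|x|+|y|,\qquad \theta=\frac{\rho}{t},\qquad \sigma=\frac{kt-\rho}{\sqrt t},\qquad \dot x=\frac{x}{|x|}.
\]
Let $p_0(t,x)=p_0(t,|x|)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Let $\Phi$ be the standard normal distribution function, $W$ a Brownian motion in $\R^d$, and $B_R$ the ball of radius $R$ about the origin. We write $f\asymp g$ if $f/g$ lies between two positive constants. We write $f\sim g$ if $f/g\to1$ along \emph{every} sequence of arguments that satisfies the stated conditions. Thus all the asymptotic formulas below are uniform. Define
\begin{gather}
\Psi(t,x,y)=e^{\lambda_0t}\psi(x)\psi(y)\Phi(\sigma)\qquad(\lambda_0>0),\notag\\
a(\xi,y)=\E\exp\int_0^\infty v(y+\xi s+W_s)\,ds,\qquad \xi\in\R^d,~|\xi|>k.\label{defa}
\end{gather}
It will be shown that, for a positive continuous function $C_\psi$,
\begin{equation}\label{psi}
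\psi(x)\sim C_\psi(\dot x)|x|^{\frac{1-d}{2}}e^{-k|x|},\qquad |x|\to\infty.
\end{equation}

\begin{theorem}\label{T1} Let (\ref{H1}) hold.

(a) If $\lambda_0>0$, $t\to\infty$, and $\limsup\theta\le k$, then
\begin{equation}\label{Ta}
p(t,x,y)\sim p_0(t,x-y)+\Psi(t,x,y).
\end{equation}

(b) If $\lambda_0\ge0$, $t+\rho\to\infty$, and $\liminf\theta>k$, then
\begin{equation}\label{Tb}
p(t,x,y)\sim p_0(t,x-y)\,a(\theta\dot x,y).
\end{equation}
For each $\eps>0$, we have $a(\xi,y)\asymp1$ for $|\xi|\ge k+\eps$ and $p(t,x,y)\asymp p_0(t,x-y)$ for $\theta\ge k+\eps$. In this range, $a\to1$ as $|\xi|\to\infty$ and, if $d\ge2$, also as $|y|\to\infty$.

(c) If $\lambda_0>0$ and $t+|x|+|y|\to\infty$, then
\begin{equation}\label{Tc}
p(t,x,y)\sim b(\theta\dot x,y)\big(p_0(t,x-y)+\Psi(t,x,y)\big).
\end{equation}
Here $b(\xi,y)=1$ for $|\xi|\le k$, while for $|\xi|>k$
\[
b=\frac{a}{1+D},\qquad D(\xi,y)=\Big(\frac{2\pi}{|\xi|}\Big)^{\frac{d-1}2}\,\frac{C_\psi(\dot\xi)\psi(y)}{|\xi|-k}\,e^{(k-|\xi|)|y|-\langle\xi,y\rangle}.
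\]
Moreover, $b\asymp1$, and $b\to1$ uniformly in $y$ as $|\xi|\downarrow k$.
\end{theorem}

When $\lambda_0=0$, Part (b) leaves out only the regime $\theta\to0$. There we need
\begin{equation}\label{H2}
\int_0^\infty r\,\bar v(r)\,dr<\infty\quad(d\ne2),\qquad \int_0^\infty r\ln(2+r)\,\bar v(r)\,dr<\infty\quad(d=2).
\end{equation}
Let $\ell=(\theta+t^{-1/2})^{-1}$. For $d\ge3$, let $\tau_x,\tau_y$ be independent positive random variables whose densities are proportional to $p_0(s,x)$ and $p_0(s,y)$, with $\tau_0=0$.

\begin{theorem}\label{T2}
Let $\lambda_0=0$, let (\ref{H2}) hold, and let $t\to\infty$, $\theta\to0$. If $d\ge2$, the equation $Lh=0$ has a positive solution that is unique up to a factor, and it can be normalized so that either (a) or (b) applies.

(a) Let $h(z)\sim H(|z|)$ at infinity, where either $H\equiv1$, or $d=2$ and $H(r)=\ln(2+r)$. Then
\begin{equation}\label{T2a}
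p(t,x,y)\sim p_0(t,x-y)\,\frac{h(x)}{H(|x|+\ell)}\,\frac{h(y)}{H(|y|+\ell)}.
\end{equation}

(b) Let $d\ge3$ and $h(z)\sim|z|^{2-d}$ at infinity. Then
\begin{equation}\label{T2b}
p(t,x,y)\sim p_0(t,x-y)+h(x)h(y)\cdot
\begin{cases}
t\,p_0(t,\rho),& d=3,\\[1mm]
\Pb(\tau_x+\tau_y\le t)\big/\int_{B_\ell}h^2dz,& d\ge4.
\end{cases}
\end{equation}

(c) Let $d=1$. If $Lh=0$ has a bounded positive solution, normalize it by $h(+\infty)^2+h(-\infty)^2=2$. Then
\begin{equation}\label{T2c}
p(t,x,y)\sim p_0(t,x-y)+\big(h(x)h(y)-1\big)p_0(t,\rho).
\end{equation}
Otherwise there are positive solutions $\phi_\pm$ such that $\phi_\pm(z)\sim|z|$ as $z\to\pm\infty$ and $\phi_\pm$ is bounded as $z\to\mp\infty$. In this case,
\begin{equation}\label{T2d}
p(t,x,y)\sim p_0(t,x-y)\big(1-e^{-2\Sigma(x,y)/t}\big),\quad \Sigma(x,y)=\phi_+(x)\phi_+(y)+\phi_-(x)\phi_-(y).
\end{equation}
\end{theorem}

Every sequence with $t+|x|+|y|\to\infty$ has a subsequence to which one of these formulas applies. In particular, the two theorems give the asymptotics in all regimes for every bounded compactly supported potential.
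\medskip

\noindent{\bf Remark 1.} For bounded $t$ we have $p\asymp p_0$ and, by (\ref{psi}), $\Psi\le Cp_0$. Hence, if $\lambda_0>0$, Part (c) of Theorem \ref{T1} gives
\begin{equation}\label{two}
p(t,x,y)\asymp p_0(t,x-y)+e^{\lambda_0t}\psi(x)\psi(y)\,\Phi\Big(\frac{kt-|x|-|y|}{\sqrt t}\Big)\quad\text{for all } t>0,~x,y\in\R^d.
\end{equation}
Inside the cone $\rho<kt$, the two terms exchange dominance near the surface $\lambda_0t-k\rho+|x-y|^2/2t=0$. For bounded $y$ this surface merges with the cone, so it is not seen in \cite{KV}. For $x=y$ it is given by $|x|=kt/4$, while the cone is given by $|x|=kt/2$.
\medskip

\noindent{\bf Remark 2.} For compactly supported $v$, the Cameron--Martin formula shows that (\ref{defa}) is the coefficient $a$ of \cite{KV}. That paper also estimates the remainders. Under (\ref{H1}) alone we obtain no rate of convergence. For compactly supported $v$ with $\lambda_0>0$ and bounded $\theta$, we show in Section \ref{App} that the relative remainder can be made $O(1/t)$ for all $y$. The remainder near the cone in \cite{KV} is $O(|x|^{-1/2})$. We do not reprove the estimates of \cite{KV} for $\theta\to\infty$.
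\medskip

\noindent{\bf Remark 3.} Neither (\ref{H1}) nor (\ref{H2}) can be replaced by a weaker condition on $\bar v$. This is also shown in Section \ref{App}.
\medskip

The function $p$ is the mean density at $x$ of a branching Brownian motion started at $y$, where $v$ is the branching rate minus the killing rate. The term $p_0$ in (\ref{Ta}) comes from lines of descent that travel directly from $y$ to $x$. The term $\Psi$ comes from those that go to the region where $v$ is large, stay there, and then leave for $x$. The two trips take an approximately normal time with mean $\rho/k$, and $\Phi(\sigma)$ is the probability that they fit into time $t$. Formula (\ref{T2b}) has the same structure, with travel times $\tau_x$ and $\tau_y$. See \cite{NS} for the role of the ground state in the spread of such populations.

We now turn to earlier work other than \cite{KV}. For fixed $x$ and $y$, the large-time behavior of $p$ and its dependence on positive solutions go back to Murata \cite{M1,M2,M3}; see also the survey \cite{Pin}. Ishige and Mukai \cite{IM} obtained asymptotics in the region $|x|=O(\sqrt t)$ for radial potentials of inverse square type with $L\le0$. Uchiyama \cite{U} found the analogue of (\ref{T2a}), uniform in both points, for planar Brownian motion killed on a bounded set. For $d=3$, formula (\ref{T2b}) has the form of the heat kernel of a point interaction \cite{ABD}.

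Results that hold for all $(t,x,y)$ have been estimates. Conditions for $p\asymp p_0$ are given in \cite{Z,BDS}, and weighted Gaussian bounds are given in \cite{GS,IKO}. Chen and Wang \cite{CW} proved two-sided bounds for $v\asymp(1+|x|)^{-\alpha}$, including cases with $\lambda_0>0$, but with different constants in the exponents of the two bounds. For short-range potentials with $\lambda_0>0$, (\ref{two}) identifies the exponents and the power factors, and (\ref{Tc}) identifies the constant.

Like \cite{KV}, we use the Duhamel formula and the Laplace method. However, we perturb around $L$ with added killing rather than around $\frac12\Delta$. All the terms are then positive, so relative errors are preserved under convolution. The use of the Harnack inequality after an $h$-transform in Section \ref{S3} is taken from \cite{GS}. The ratio limit argument there is of the kind used in \cite{Da,Pin}.

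\section{Proof of the main result}\label{S2}

We argue along sequences and pass to subsequences freely, so each parameter either converges or tends to infinity. For a potential $u$, let $p_u$ and $k(u)$ be the analogues of $p$ and $k$. Note that $k(u)$ is continuous in the uniform norm. Let $X$ be the Brownian bridge from $y$ to $x$ in time $t$. By the Feynman--Kac formula,
\[
Z_u=Z_u(t,x,y):=\frac{p_u(t,x,y)}{p_0(t,x-y)}=\E e^{I(u)},\qquad I(u)=\int_0^tu(X_s)\,ds.
\]
Put $G_\kappa(r)=\int_0^\infty e^{-\kappa^2s/2}p_0(s,r)\,ds$ and $G_\kappa(x)=G_\kappa(|x|)$. We have
\begin{equation}\label{tilt}
e^{-\kappa^2s/2}p_0(s,r)=(2\pi s)^{-d/2}\exp\Big(-\kappa r-\frac{(r-\kappa s)^2}{2s}\Big).
\end{equation}
The substitution $s=r/\kappa+\zeta\sqrt{r/\kappa^3}$ in (\ref{tilt}) gives
\begin{align}
p_0(s,r)&\le C_\delta(\kappa/r)^{d/2}e^{\kappa^2s/2-\kappa r},&& s>0,~\kappa r\ge\delta>0,\label{sup}\\
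G_\kappa(r)&\sim\kappa^{-1}\Big(\frac{\kappa}{2\pi r}\Big)^{\frac{d-1}2}e^{-\kappa r},&&\kappa r\to\infty.\label{G}
\end{align}
It also gives a local limit theorem: if $s$ has a probability density proportional to (\ref{tilt}) and $\kappa r\to\infty$, then the density of $\zeta$ tends to $\Phi'$ uniformly and in $L^1$.

The first lemma controls the tail of the potential.

\begin{lemma}\label{L1}
Let $V(z)=V(|z|)\ge0$ be non-increasing in $|z|$, and let $m=\frac{t}{|x|}\int_0^\infty V(r)\,dr$. Then $\E I(V)\le6m$. If $m<1/4$, then $Z_V\le e^{2m}/(1-4m)$.
\end{lemma}
\begin{proof}
The process $\langle X,\dot x\rangle$ is a one-dimensional bridge from $y_1=\langle y,\dot x\rangle$ to $|x|$. Its occupation density $\Lambda^r$ at level $r$ satisfies (see \cite{Pit})
\[
\Pb(\Lambda^r>l)=\exp\Big(-\frac{(||x|-r|+|y_1-r|+l)^2-(|x|-y_1)^2}{2t}\Big),\qquad l>0.
\]
For $|r|\le|x|/2$ this is at most $e^{-l|x|/2t}$. Since $V(X_s)\le V(|\langle X_s,\dot x\rangle|)$,
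\[
I(V)\le tV(|x|/2)+\int_{|r|\le|x|/2}V(|r|)\Lambda^r\,dr.
\]
The first term is at most $2m$, and the measure $V(|r|)\,dr$ has mass at most $2m|x|/t$. This gives the first bound. Jensen's inequality for this measure gives the second.
\end{proof}

We will apply the lemma to $V_A(z)=\bar v(\max(|z|,A))$. By (\ref{H1}), $\int_0^\infty V_A\,dr\to0$ as $A\to\infty$. Part (b) is proved first, since Part (a) relies on it.
\medskip

\noindent{\it Proof of Part (b).} Let $\theta\ge k+\eps$, with $\eps$ small. Since $t/|x|\le2/\theta$, Lemma \ref{L1} and Jensen's inequality show that $Z_v\ge c>0$, and that $Z_v\to1$ uniformly as $\theta\to\infty$. For bounded $t$, clearly $Z_v\le C$. So we assume that $\theta\le1/\eps$ and $t$ is large. Then $|x|\asymp t$.

{\it Step 1.} By (\ref{sup}) with $\kappa=\theta$, for $|z|\le A$ and $0<s<t$,
\begin{equation}\label{ratio}
\frac{p_0(t-s,x-z)}{p_0(t,x-y)}\le C_A\,e^{-(|x||y|+\langle x,y\rangle)/t}\,e^{\theta|y|-\theta^2s/2}.
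\end{equation}
Let $u$ be bounded and supported in $B_A$, with $k(u)\le k+\eps/2$. Put
\[
\phi(y)=\int_0^\infty e^{-\theta^2s/2}\int_{B_A}p_u(s,z,y)\,dz\,ds.
\]
The inner integral is at most $Ce^{k(u)^2s/2}$, since the semigroup at time one maps $L^2$ to $L^\infty$. Hence $\phi\le C$. The identity $\phi=G_\theta*(1_{B_A}+u\phi)$ and (\ref{G}) then give $\phi(y)\le C(1+|y|)^{\frac{1-d}2}e^{-\theta|y|}$. From (\ref{ratio}) and the Duhamel formula
\[
p_u(t,x,y)-p_0(t,x-y)=\int_0^t\!\!\int p_0(t-s,x-z)u(z)p_u(s,z,y)\,dz\,ds
\]
we obtain
\begin{equation}\label{comp}
|Z_u-1|\le C(1+|y|)^{\frac{1-d}2}e^{-(|x||y|+\langle x,y\rangle)/t}.
\end{equation}

{\it Step 2.} Let $v_A=v1_{B_A}$ and $v_\infty=v$. Take $q>1$ with $k(q^2v)<k+\eps/2$, and let $q'=q/(q-1)$. If $A_0$ is large enough, then H\"older's inequality, (\ref{comp}) and Lemma \ref{L1} give
\begin{equation}\label{UI}
\E e^{qI(v_A)}\le\big(Z_{q^2v_{A_0}}\big)^{1/q}\big(Z_{qq'V_{A_0}}\big)^{1/q'}\le C,\qquad A_0\le A\le\infty.
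\end{equation}
In particular, $Z_v\le C$. By Lemma \ref{L1}, $\E|I(v)-I(v_A)|\to0$ uniformly as $A\to\infty$. Together with (\ref{UI}), this shows that $Z_{v_A}\to Z_v$ uniformly.

{\it Step 3.} Let $t\to\infty$, $\theta\to\theta_*$, and let $\dot x$ converge. There are three cases.

Suppose that $y$ is bounded, and let $\xi=\lim x/t$. The law of $(X_s-y)_{s\le M}$ has density $p_0(t-M,x-y-W_M)/p_0(t,x-y)$ with respect to the Wiener measure. This density tends to $e^{\langle\xi,W_M\rangle-|\xi|^2M/2}$, so the law tends in total variation to that of $(\xi s+W_s)_{s\le M}$. By (\ref{ratio}),
\[
\E\int_M^t|v(X_s)|\,ds\le C_A\int_M^\infty e^{-\theta^2s/2}ds+\E I(V_A),
\]
which is uniformly small if we choose $A$ and then $M$ large. By (\ref{H1}) and the law of large numbers, the part $s>M$ of the integral in (\ref{defa}) also tends to zero almost surely as $M\to\infty$, uniformly for bounded $y$. So the laws of $I(v)$ and of the integral in (\ref{defa}) approach each other in the L\'evy metric. The exponentials of both are bounded in $L^q$, by (\ref{UI}) and Fatou's lemma. Therefore,
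\begin{equation}\label{Za}
Z_v(t,x,y)-a(\xi,y)\to0.
\end{equation}

Suppose that $|y|\to\infty$, and that either $d\ge2$, or $d=1$ and $xy>0$. Then $Z_{v_A}\to1$ by (\ref{comp}), and so $Z_v\to1$.

Finally, suppose that $d=1$, $x>0$, and $y\to-\infty$; the opposite signs are treated in the same way. Let $T$ be the first time that $X$ hits $-A$. The bridge deviates from a straight line by $O(\sqrt t)$ in probability, so $x/(t-T)\to\theta_*$ in probability. By the strong Markov property and the first case, $I(v_A)$ converges in law to $\int_0^\infty v_A(-A+\theta_*s+W_s)\,ds$. By Step 2, $Z_v$ has a limit that depends only on $\theta_*$.

By (\ref{Za}), $a(\xi,y)=\lim_{t\to\infty}Z_v(t,t\xi,y)$. Given a sequence $(t_n,x_n,y_n)$, choose $t_n'$ so large that $|y_n|/t_n'\to0$ and
\[
Z_v(t_n',t_n'\theta_n\dot x_n,y_n)-a(\theta_n\dot x_n,y_n)\to0.
\]
The new sequence falls into the same case as the old one, with the same limiting parameters. Hence $Z_v(t_n,x_n,y_n)-a(\theta_n\dot x_n,y_n)\to0$. The same argument transfers the bounds and limits of $Z_v$ to $a$. It also shows that $a$ is continuous in $\xi$, uniformly for bounded $y$.\qed
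\medskip

The next three lemmas will be used both here and in Section \ref{S3}. In them, either $k>0$, or $k=0$ and $d\ge3$. We call a family of positive functions $F_x(s)$, $x\ne0$, $s>0$, \emph{admissible} if $\Pi(x)=\int_0^\infty e^{-k^2s/2}F_x(s)\,ds$ is finite and bounded away from zero on bounded sets, and the following two conditions hold. First, for a positive continuous function $\gamma$,
\begin{equation}\label{A1}
F_x(s)\sim\gamma(\dot x)p_0(s,x)\qquad\text{as }|x|\to\infty,~|x|/s\to k.
\end{equation}
Second, if $s+|x|$ is large enough and $k\le\kappa\le k+1$, then
\begin{equation}\label{A2}
e^{-\kappa^2s/2}F_x(s)\le Cs^{-d/2}\exp\Big(-\kappa|x|-\frac{(|x|-\kappa s)^2}{8s}\Big).
\end{equation}
By (\ref{tilt}), the family $p_0(s,x)$ is admissible.

\begin{lemma}\label{L2}
Let $F_x$ be admissible, and let $|x|\to\infty$, $\kappa\ge k$, $\kappa\to k$. Then, in the norms of both $L^1(ds)$ and $L^\infty(ds)$,
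\[
\big\|e^{-\kappa^2s/2}\big(F_x(s)-\gamma(\dot x)p_0(s,x)\big)\big\|=o\big(\|e^{-\kappa^2s/2}p_0(s,x)\|\big).
\]
In particular, $\Pi(x)\sim\gamma(\dot x)G_k(x)$.
\end{lemma}
\begin{proof}
On the set where $||x|/s-k|\le\delta$, the relative error in (\ref{A1}) is arbitrarily small if $\delta$ is small and $|x|$ is large. Outside this set, $||x|-\kappa s|\ge c_\delta(s+|x|)$. By (\ref{A2}), the contribution of the complement to either norm is then $O(e^{-\kappa|x|-c|x|})$ with $c=c(\delta)>0$. On the other hand, (\ref{tilt}) with $r=|x|$ is at least $c|x|^{-d}e^{-\kappa|x|}$ on the unit interval that starts at $s=\min(|x|/\kappa,|x|^2)$.
\end{proof}

Put $f_x=F_x/\Pi(x)$. Let $T_x$ and $\tau_x$ be random variables with densities $e^{-k^2s/2}f_x(s)$ and $e^{-k^2s/2}p_0(s,x)/G_k(x)$. Variables attached to $x$ and to $y$ are taken to be independent. By Lemma \ref{L2}, the laws of $T_x$ and $\tau_x$ approach each other in total variation as $|x|\to\infty$. By (\ref{A2}), both are tight for bounded $x$. For a function $U$ on $(0,\infty)$, put
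\[
J=(f_x*f_y*U)(t),\qquad \widehat U(\kappa)=\int_0^\infty e^{-\kappa^2s/2}U(s)\,ds,
\]
where the convolution is taken in time.

\begin{lemma}\label{L3}
Let $f_x$ and $f_y$ come from two admissible families, which may be different. Let $0<|y|\le|x|$, $t\to\infty$, and $\limsup\theta\le k$.

(i) If $k>0$ and $U(s)=e^{k^2s/2}$, then $J\sim e^{k^2t/2}\Phi(\sigma)$.

\noindent In (ii)--(iv), $k=0$, and $U$ is positive, non-increasing and integrable near zero.

(ii) If $U$ is slowly varying at infinity, then $J\sim U(\ell^2)\Pb(\tau_x+\tau_y\le t)$.

(iii) If $d=3$ and $U(s)\sim Ks^{-1/2}$ at infinity, then $J\sim Kt^{-1/2}e^{-\rho^2/2t}$.

(iv) If $d=3$, $\widehat U(0)<\infty$, and $\rho\ge c\sqrt t$, then $J\sim\widehat U(0)\,\theta(2\pi t)^{-1/2}e^{-\rho^2/2t}$.
\end{lemma}
\begin{proof}
{\it Case 1: $\sigma$ is bounded from below.} In (i), $J=e^{k^2t/2}\Pb(T_x+T_y<t)$. The variable $(T_x+T_y-\rho/k)/\sqrt t$ is asymptotically normal, with mean zero and variance $\lim\theta/k^3\ge0$. Also, $t-\rho/k=\sigma\sqrt t/k$. If $\sigma\to\infty$, the probability tends to one. If $\sigma$ is bounded, then $\theta\to k$ and the probability is $\Phi(\sigma)+o(1)$.

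If $k=0$, we may assume that $x/\sqrt t\to x_*$ and $y/\sqrt t\to y_*$. Then $(T_x+T_y)/t$ tends in law to $\tau=\tau_{x_*}+\tau_{y_*}$. By (\ref{A2}), $f_x(s)+f_y(s)\le C/t$ for $s\ge t/3$, so $f_x*f_y\le C/t$ on $[2t/3,t]$. Let $\nu=0$ in (ii) and $\nu=1/2$ in (iii). By regular variation, $U(ts)/U(t)\to s^{-\nu}$, and $\int_0^{\delta t}U\,ds/(tU(t))\to\delta^{1-\nu}/(1-\nu)$. Therefore,
\[
J/U(t)\to\E\big[(1-\tau)^{-\nu};\ \tau<1\big]>0.
\]
This proves (ii), since $\ell^2\asymp t$. For $d=3$, $\tau$ is distributed as the first passage time of a one-dimensional Brownian motion to the level $\rho_*=|x_*|+|y_*|$. So the limit in (iii) is $e^{-\rho_*^2/2}$. In (iv) we have $x_*\ne0$. Lemma \ref{L2} with $\kappa=0$ shows that $tf_x(ts)$ converges uniformly to the density of $\tau_{x_*}$. Hence $t(f_x*f_y)(ts)$ converges uniformly to $\rho_*(2\pi s^3)^{-1/2}e^{-\rho_*^2/2s}$, and (iv) follows.

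{\it Case 2: $\sigma\to-\infty$.} Now $\theta>k$, $\theta\to k$, and $\theta|x|\ge\sigma^2/2\to\infty$. Put
\[
w=\sqrt t/\theta,\qquad m_x=G_\theta(x)/G_k(x).
\]
Consider the measure $e^{-\theta^2s/2}f_x(s)\,ds/m_x$ in the variable $(s-|x|/\theta)/w$. By Lemma \ref{L2} and the local limit theorem, its density converges uniformly and in $L^1$ to the centered normal density with variance $\lim|x|/\rho\ge1/2$.

The analogous measure for $y$ converges weakly to the centered normal law with variance $\lim|y|/\rho$. If $\theta|y|\to\infty$, this holds for the same reason. If $\theta|y|$ is bounded, then $|y|/\rho\to0$, $|y|/\theta=o(w)$, and $m_y\ge c$. The total mass tends to one, by Lemma \ref{L2} or by tightness, and the mass of $\{s\ge\delta w\}$ is at most $e^{-\delta|\sigma|/2}/m_y\to0$. Since $\rho/\theta=t$, we conclude that, uniformly in $s$,
\[
e^{-\theta^2s/2}(f_x*f_y)(s)=\frac{m_xm_y}{w}\Big(\Phi'\Big(\frac{s-t}{w}\Big)+o(1)\Big).
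\]
In all four cases, the probability measure $e^{-\theta^2s/2}U(s)\,ds/\widehat U(\theta)$ has mean at most $2/(\theta^2-k^2)\le2w/|\sigma|=o(w)$. Therefore,
\begin{equation}\label{J}
J\sim\frac{m_xm_y}{\sqrt{2\pi}\,w}\,e^{\theta^2t/2}\,\widehat U(\theta).
\end{equation}
In (i), $m_xm_y\sim e^{-(\theta-k)\rho}$ and $\widehat U(\theta)\sim w/|\sigma|$. Thus $J\sim e^{k^2t/2}\Phi'(\sigma)/|\sigma|\sim e^{k^2t/2}\Phi(\sigma)$. In (ii), $\widehat U(\theta)\sim2\theta^{-2}U(\theta^{-2})$ and $\ell\sim1/\theta$. It remains to compare (\ref{J}) with its special case $U=1$, $F_x=p_0(\cdot,x)$, in which $J=\Pb(\tau_x+\tau_y\le t)$. In (iii) and (iv), $m_xm_y=e^{-\theta\rho}$, while $\widehat U(\theta)\sim K\sqrt{2\pi}/\theta$ and $\widehat U(\theta)\to\widehat U(0)$, respectively.
\end{proof}

Let $u$ be a positive multiple of $1_{B_A}$. A tilde will mark the objects that correspond to the potential $\tilde v=v-u$.

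\begin{lemma}\label{L4}
Let $\psi$ be a positive continuous function, and let $U$ be as in (i), (ii) or (iii) of Lemma \ref{L3}. Suppose that $F_x(s)=\int\tilde p(s,x,z)u(z)\psi(z)\,dz$ satisfies (\ref{A1}), that $\Pi=\psi$, and that, uniformly in $z,z'\in B_A$,
\begin{align}
\tilde p(s,x,z)&\le Cp_0(s,x-z)\exp\frac{(ks-|x|)_+^2}{8s},&& s>0,~x\in\R^d,\label{B1}\\
p(s,z,z')&\sim U(s)\psi(z)\psi(z'),&& s\to\infty.\label{B2}
\end{align}
Then $F_x$ is admissible, and $p(t,x,y)-\tilde p(t,x,y)\sim\psi(x)\psi(y)J$ under the conditions of Lemma \ref{L3}.
\end{lemma}
\begin{proof}
If $|z|\le A$ and $s+|x|$ is large, then $(|x-z|-\kappa s)^2\ge\frac12(|x|-\kappa s)^2-Cs$. Also, $(ks-|x|)_+\le||x|-\kappa s|$ for $\kappa\ge k$. By (\ref{tilt}) and (\ref{B1}), the function $\bar F_x(s)=\sup_{|z|\le A}\tilde p(s,x,z)$ satisfies (\ref{A2}). Hence $F_x$ is admissible, and $\psi(x)\asymp G_k(1+|x|)$.

Applying the Duhamel formula twice, we get
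\begin{align*}
p(t,x,y)-\tilde p(t,x,y)={}&\int_{s_1+s_2=t}\int\tilde p(s_1,x,z)u(z)\tilde p(s_2,z,y)\,dz\,ds_1\\
&+\int_{s_1+s+s_2=t}\iint\tilde p(s_1,x,z)u(z)p(s,z,z')u(z')\tilde p(s_2,z',y)\,dz\,dz'ds_1ds.
\end{align*}
Given $\eta>0$, choose $M$ so that the relative error in (\ref{B2}) is at most $\eta$ for $s\ge M$. Since all the factors are non-negative,
\[
|p-\tilde p-\psi(x)\psi(y)J|\le\eta\,\psi(x)\psi(y)J+C_MQ,
\]
where the first integral and the contributions of $s\le M$ are accounted for by
\[
Q=\sup_{t-M\le t'\le t}\int_0^{t'}\min\big(\bar F_x(s)F_y(t'-s),\,F_x(s)\bar F_y(t'-s)\big)\,ds.
\]
It remains to show that $Q=o(\psi(x)\psi(y)J)$.

Let $\sigma$ be bounded from below. Then $J\ge cU(t)$. Put $\eps_t=t^{-1/2}$ if $k>0$, and $\eps_t=t^{-1}$ if $k=0$. In these cases $|x|=O(t)$ and $|x|=O(\sqrt t)$, respectively. So, for $s\ge t/3$,
\[
e^{-k^2s/2}\bar F_x(s)\le Ct^{-d/2}e^{-k|x|}\le C\eps_t\psi(x),
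\]
and the same is true for $y$. One of $s$ and $t'-s$ is at least $t/3$. Thus $Q\le C\eps_te^{k^2t/2}\psi(x)\psi(y)$, and $\eps_te^{k^2t/2}=o(U(t))$.

Let $\sigma\to-\infty$. By (\ref{A2}) and (\ref{G}),
\[
\sup_se^{-\theta^2s/2}\bar F_x(s)\le C(\theta/|x|)^{d/2}e^{-\theta|x|}\le C\psi(x)m_x/w.
\]
Also, $\int e^{-\theta^2s/2}F_y(s)\,ds\sim\psi(y)m_y$. By (\ref{J}), $Q\le C\psi(x)\psi(y)J/\widehat U(\theta)$, and $\widehat U(\theta)\to\infty$.
\end{proof}

\noindent{\it Proof of Part (a).} By continuity, we may assume that $y\ne0$. Take $A$ with $\bar v(A)\le k^2/32$, and let $u=\|v\|_\infty1_{B_A}$. Then $\tilde v\le k^2/32$ and $\tilde k\le k/4$. We check the assumptions of Lemma \ref{L4} for the eigenfunction $\psi$ and $U(s)=e^{\lambda_0s}$.

The identity $\Pi=\psi$ says that $\psi=(\lambda_0-\tilde L)^{-1}u\psi$, which is true. Part (b) applied to $\tilde v$ gives (\ref{A1}), with
\[
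\gamma(\dot x)=\int e^{k\langle\dot x,z\rangle}\tilde a(k\dot x,z)u(z)\psi(z)\,dz.
\]
It also gives (\ref{B1}) for $|x|\ge ks/2$. For $|x|<ks/2$, (\ref{B1}) follows from $\tilde p\le e^{k^2s/32}p_0$. Finally, (\ref{B2}) holds because $\lambda_0$ is a simple isolated eigenvalue.

Lemma \ref{L2} and (\ref{G}) now give (\ref{psi}), and Lemmas \ref{L3} and \ref{L4} give $p-\tilde p\sim\Psi$. It remains to show that $\tilde p-p_0=o(p_0+\Psi)$, where $p_0=p_0(t,x-y)$. By (\ref{psi}),
\begin{equation}\label{Psi}
\Psi\asymp\big((1+|x|)(1+|y|)\big)^{\frac{1-d}2}e^{-\rho^2/2t}\,e^{\sigma^2/2}\Phi(\sigma).
\end{equation}
If $\lim\theta\le k/3$, then $\Psi\ge e^{(k^2/6-o(1))t}$, while $\tilde p+p_0\le Ce^{k^2t/32}$. If $\lim\theta>k/3$, then Part (b) applies to $\tilde v$, and $\tilde p\le Cp_0$. By Step 3 of its proof, $\tilde p\sim p_0$ unless either $y$ is bounded, or $d=1$ and $xy<0$. In these two cases $p_0\asymp t^{-d/2}e^{-\rho^2/2t}$, and (\ref{Psi}) gives
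\[
\Psi/p_0\asymp\sqrt t\,e^{\sigma^2/2}\Phi(\sigma)\ge\frac{c\sqrt t}{1+\max(-\sigma,0)}\to\infty.
\]
\qed
\medskip

\noindent{\it Proof of Part (c).} Let $\liminf\theta>k$. Then $\sigma\to-\infty$ and $|x|\to\infty$, so (\ref{psi}) gives
\[
\frac{\Psi(t,x,y)}{p_0(t,x-y)}\sim\Big(\frac{2\pi t}{|x|}\Big)^{\frac{d-1}2}\frac{C_\psi(\dot x)\psi(y)e^{k|y|}}{\theta-k}\,e^{-(|x||y|+\langle x,y\rangle)/t}.
\]
The right-hand side and $D(\theta\dot x,y)$ are bounded. They are equivalent if $\theta$ is bounded and either $y$ is bounded, or $d=1$ and $xy<0$. In all other cases both tend to zero. Thus (\ref{Tc}) follows from Part (b). In particular, for fixed $y$ and $|\xi|>k$, the ratio $p/(p_0+\Psi)$ at $x=t\xi$ tends to $b(\xi,y)$ as $t\to\infty$.

Now let $|\xi_n|\downarrow k$, and let $y_n$ be arbitrary. Choose $t_n\to\infty$ so fast that $|y_n|/t_n\to0$ and this ratio is within $1/n$ of $b(\xi_n,y_n)$. By Part (a), $b(\xi_n,y_n)\to1$. This proves that $b\asymp1$, and that (\ref{Tc}) follows from Part (a) when $\limsup\theta\le k$.\qed

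\section{The case without positive eigenvalues}\label{S3}

Here we prove Theorem \ref{T2}. By continuity, we may assume that $y\ne0$. We use the Allegretto--Piepenbrink theorem: $Lh=0$ has a positive solution if and only if $L\le0$ (see \cite[Section C.8]{Si}).

Let $d\ge2$, let $h$ be a positive solution, and let $\bar h(r)$ be its mean over the sphere $|z|=r$. By (\ref{H2}), $r^2\bar v(r)\to0$. By the Harnack inequality and interior estimates, the functions $h(Rz)/\bar h(R)$, $R\to\infty$, are precompact on $\R^d\setminus\{0\}$. Their limit points are positive and harmonic there, and hence radial. So $h(z)\sim\bar h(|z|)$. Averaging the equation gives
\[
\bar h''+\frac{d-1}{r}\bar h'+2\beta(r)\bar h=0,\qquad|\beta|\le\bar v.
\]
Under (\ref{H2}), this equation has a basis of solutions equivalent at infinity to $1$ and $r^{2-d}$ if $d\ne2$, and to $1$ and $\ln r$ if $d=2$ \cite[Chapter XI, \S9]{Ha}. This gives the alternative in the theorem. The ratio of two positive solutions thus has a limit in $[0,\infty]$ at infinity. It therefore attains a maximum or a minimum, and is constant by the strong maximum principle.
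\medskip

\noindent{\it Proof of Part (a).} The function $q(t,x,y)=p(t,x,y)/(h(x)h(y))$ is the heat kernel of $\frac12h^{-2}{\rm div}(h^2\nabla)$ with respect to $h^2dz$. The weight $h^2\asymp H(|z|)^2$ is in the Muckenhoupt class $A_2$. So the measure $h^2dz$ is doubling and satisfies the Poincar\'e inequality on all balls \cite{FKS}. These two properties imply the scale-invariant parabolic Harnack inequality, the H\"older estimate, and the Gaussian upper bound \cite{St}.

We use them in the following form. The ball of radius $r$ about $z$ has measure at least $cr^dh(z)^2$, so
\begin{equation}\label{gauss}
p(s,z,z')\le Cs^{-d/2}e^{-c|z-z'|^2/s}.
\end{equation}
If $Q$ is a positive solution of the weighted heat equation in $(0,\infty)\times\R^d$, $t\ge\ell^2$, and $\delta\le1/4$, then, for some $\alpha>0$,
\begin{equation}\label{harn}
\begin{aligned}
Q(t,z)&\le CQ(t+\ell^2,z''),&&|z-z''|\le2\ell,\\
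|Q(t,z)-Q(t,z')|&\le C\delta^\alpha Q(t+\ell^2,z''),&&|z|,|z'|\le\delta\ell,~|z''|\le\ell.
\end{aligned}
\end{equation}

{\it Step 1.} We show that $Z_v\to1$ if $|x|\ge|y|\ge\delta\ell$ with $\delta>0$ fixed. Note that $\ell\to\infty$. The identity $t=\ell\rho+\ell\sqrt t$ gives $t\le2\ell\rho+\ell^2$, and so $t/|x|\le C_\delta\ell$. Fix $\eps<\min(\delta/4,1)$, and put $r=\eps\ell$ and $V=V_r$. By (\ref{H2}), $\ell\int_0^\infty V\to0$. Lemma \ref{L1} shows that $e^{I(V)}\to1$ in $L^2$ for bridges of either duration $t_1\in\{t,t+r^2\}$. Also, $p_0(t_1,x-y)\asymp p_0(t,x-y)$.

Let $\mathcal H$ be the event that the bridge hits the closed ball $\bar B_r$. Let $T$ be the hitting time of this ball for $y+W$, and let $\kappa=1/\ell$. Then
\[
\E e^{-\kappa^2T/2}=G_1(\kappa y)/G_1(\eps)\le C_\delta e^{-\kappa|y|}/G_1(\eps).
\]
By the strong Markov property and (\ref{sup}),
\[
p_0(t_1,x-y)\Pb(\mathcal H)=\E\big[p_0(t_1-T,x-y-W_T);\ T<t_1\big]\le C_\delta t^{-d/2}e^{\kappa^2t/2-\kappa\rho}/G_1(\eps).
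\]
Since $\kappa^2t/2-\kappa\rho=1/2-\rho^2/2t$, we get $\Pb(\mathcal H)\le C_\delta/G_1(\eps)$. This tends to zero with $\eps$, because $d\ge2$.

On the complement of $\mathcal H$ we have $|I(v)|\le I(V)$. Thus $\E[e^{I(v)};\mathcal H^c]=1-\Pb(\mathcal H)+o(1)$. To estimate the rest, put $S_u(t)=p_0(t,x-y)\E[e^{I(u)};\mathcal H]$. Let $\mu_u$ be the joint law of the time and place at which $x+W$ hits $\bar B_r$, weighted by $\exp\int u$ up to that time. Define $\nu_u$ in the same way for $y+W$ and $\bar B_{2r}$. By the strong Markov property and the symmetry of $p_u$,
\[
S_u(t)=\iint_{s+s'<t}p_u(t-s-s',z,z')\,\mu_u(ds,dz)\,\nu_u(ds',dz').
\]
We have $\mu_v\le\mu_V$ and $\nu_v\le\nu_V$. For $|z|=r$ and $|z'|=2r$, (\ref{gauss}) gives
\[
p(s,z,z')\le C(s+r^2)^{-d/2}\le Cp_0(s+r^2,z-z')\le Cp_V(s+r^2,z,z'),
\]
with constants independent of $r$. Hence $S_v(t)\le CS_V(t+r^2)$. By the Cauchy--Schwarz inequality, $\limsup|Z_v-1|\le C_\delta G_1(\eps)^{-1/2}$. It remains to let $\eps\to0$.

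{\it Step 2.} Now let $x,y$ be arbitrary, and let $e_1$ be a unit vector. Put $x_\delta=x$ if $|x|\ge\delta\ell$, and $x_\delta=\delta\ell e_1$ otherwise. Define $y_\delta$ in the same way. Applying (\ref{harn}) in each space variable, we get
\[
|q(t,x,y)-q(t,x_\delta,y_\delta)|\le C\delta^\alpha q(t+2\ell^2,x_1,y_1),
\]
where $x_1,y_1$ correspond to $\delta=1$. The values of $\ell$ for the triples $(t,x_\delta,y_\delta)$ and $(t+2\ell^2,x_1,y_1)$ are comparable with the original one, so Step 1 applies to both. Since $H$ is slowly varying, $h(x_\delta)\sim H(|x|+\ell)$, and similarly for $y$. Since $\ell(\rho+\ell)\le t$,
\[
p_0(t,x_\delta-y_\delta)=p_0(t,x-y)(1+O(\delta)),\qquad p_0(t+2\ell^2,x_1-y_1)\le Cp_0(t,x-y).
\]
Therefore,
\[
\limsup\Big|\frac{q(t,x,y)H(|x|+\ell)H(|y|+\ell)}{p_0(t,x-y)}-1\Big|\le C(\delta+\delta^\alpha),
\]
with $C$ independent of $\delta$. This proves (\ref{T2a}).\qed
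\medskip

Combining this with Theorem \ref{T1}(b), we see that
\begin{equation}\label{glob}
p(t,x,y)\asymp p_0(t,x-y)\quad\text{for all }t,x,y\qquad\text{if }h\to1\text{ at infinity}.
\end{equation}

\noindent{\it Proof of Part (b).} Let $u=1_{B_1}$, and let $\tilde h$ be the positive solution for $\tilde L=L-u$. By Green's formula, for $R>1$,
\[
\int uh\tilde h\,dz=\frac12\int_{|z|=R}(h\,\partial_r\tilde h-\tilde h\,\partial_rh)\,dS.
\]
If $\tilde h$ were of order $|z|^{2-d}$, interior gradient estimates would make the right-hand side $O(R^{2-d})$, which is impossible. So we can take $\tilde h\to1$, and (\ref{T2a}) and (\ref{glob}) hold for $\tilde p$.

We check the assumptions of Lemma \ref{L4} with $\psi=h$. Estimate (\ref{B1}) is contained in (\ref{glob}). By (\ref{T2a}), relation (\ref{A1}) holds with the constant $\gamma=\int uh\tilde h\,dz$. Let $P_s$ and $\tilde P_s$ be the two semigroups. Since $h$ is a bounded solution, $P_th=h$, and the Duhamel formula gives
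\begin{equation}\label{duh}
h=\tilde P_th+\int_0^t\tilde P_s(uh)\,ds=\tilde P_th+\int_0^tP_s(u\tilde P_{t-s}h)\,ds.
\end{equation}
By (\ref{glob}), $\tilde P_th\to0$, and hence $\Pi=h$. Lemma \ref{L2} now gives $h\sim\gamma G_0$. In particular, $\gamma=2\pi$ for $d=3$, and $\gamma=2\pi^2$ for $d=4$.

Put $\phi=u\tilde h$ and $U(s)=\langle\phi,P_s\phi\rangle/\gamma^2$. This function is positive and non-increasing. We claim that, as $s\to\infty$,
\begin{equation}\label{U}
U(s)\sim(2\pi)^{-3/2}s^{-1/2}\quad(d=3),\qquad U(s)\sim\Big(\int_{B_{\sqrt s}}h^2dz\Big)^{-1}\quad(d\ge4).
\end{equation}
For $d\ge5$, $h\in L^2$ spans the kernel of $L$, and (\ref{U}) follows from the spectral theorem. Let $d=3$ or $d=4$. By (\ref{T2a}), (\ref{glob}), and dominated convergence, $\tilde P_sh\sim\tilde h\,\E|W_s|^{2-d}$ uniformly on $B_1$. The expectation equals $\sqrt{2/(\pi s)}$ or $1/(2s)$, respectively. So, as $\lambda\downarrow0$, the Laplace transform of $\tilde P_sh$ is equivalent on $B_1$ to $\Lambda(\lambda)\tilde h$, where $\Lambda=\sqrt{2/\lambda}$ or $\Lambda=\frac12\ln(1/\lambda)$.

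Take the Laplace transform of the second identity in (\ref{duh}) and pair it with $\phi$. Since $P_s$ preserves positivity and $\Lambda=o(1/\lambda)$, we obtain
\[
\int_0^\infty e^{-\lambda s}U(s)\,ds\sim\frac1{\gamma\lambda\Lambda(\lambda)}.
\]
Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give (\ref{U}). For $d=4$, both sides are equivalent to $1/(\pi^2\ln s)$.

Next we prove (\ref{B2}). Let $\Gamma_s(z,z')=p(s,z,z')/U(s)$. By the local parabolic Harnack inequality, $p(s,z,z')\le CU(s+2)$ on compact sets, so $\Gamma_s$ is locally bounded. By the spectral theorem,
\[
|\partial_sp(s,z,z')|\le Cs^{-1}\big(p(s/2,z,z)\,p(s/2,z',z')\big)^{1/2}=o(U(s)).
\]
Thus $L\Gamma_s\to0$ locally uniformly, with $L$ acting in either variable. By interior estimates, the family $\Gamma_s$ is precompact. Its limit points are non-negative solutions in each variable, and hence multiples of $h(z)h(z')$. The identity $\iint\phi(z)\Gamma_s(z,z')\phi(z')\,dz\,dz'=\gamma^2$ shows that the multiple is one.

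By Lemmas \ref{L3} and \ref{L4}, $p-\tilde p\sim h(x)h(y)J$, and this is equivalent to the last term in (\ref{T2b}). If $|y|\to\infty$, then $\tilde p\sim p_0$. If $y$ is bounded, then $\tilde p\asymp p_0=o(h(x)J)$. Indeed, for bounded $\sigma$ we have $h(x)J\ge ct^{1-d/2}U(t)$, and $tU(t)\to\infty$. For $\sigma\to-\infty$, (\ref{J}) and (\ref{G}) give $h(x)J\asymp\widehat U(\theta)p_0(t,x-y)$, and $\widehat U(\theta)\to\infty$. In either case (\ref{T2b}) follows.\qed
\medskip

\noindent{\it Proof of Part (c).} Let $h_\pm$ be the solutions of $Lh=0$ that tend to one at $\pm\infty$. They exist by (\ref{H2}), and every solution independent of $h_\pm$ grows linearly at $\pm\infty$. If $h$ is a positive solution, then $h_+$ is a positive multiple of $h$ or of $h\int_x^\infty h^{-2}$. So $h_+>0$, and similarly $h_->0$. Let $\omega=h_+h_-'-h_+'h_-=h_-'(+\infty)\ge0$. If $\omega=0$, we are in the first case of Part (c), and $h_\pm=h/h(\pm\infty)$. If $\omega>0$, we are in the second case, and $\phi_\pm=h_\mp/\omega$.

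Decompose the paths at their first and last visits to zero:
\begin{equation}\label{dec}
p(t,x,y)=p^D(t,x,y)+(F_x*F_y*U)(t).
\end{equation}
Here $p^D$ is the kernel with the Dirichlet condition at zero, $U(s)=p(s,0,0)$, and $F_x$ is the density of the hitting time of zero from $x$, weighted by $\exp\int v$.

For $\pm x\ge0$, put $\varphi(x)=h_\pm(x)|\int_0^xh_\pm^{-2}|$. The function $\varphi(\pm|z|)/|z|$, $z\in\R^3$, is a positive solution for the three-dimensional potential $v(\pm|z|)$. It equals $1/h_\pm(0)$ at the origin and tends to one at infinity. So (\ref{T2a}) and (\ref{glob}) hold for the corresponding kernel $p^\pm$. Brownian bridges conditioned to avoid zero, and first passage bridges to zero, are three-dimensional Bessel bridges. Hence, for $\pm x>0$ and $\pm y>0$,
\[
p^D(t,x,y)=xy\int_{S^2}p^\pm(t,xe',ye_1)\,de',\qquad F_x(s)=2\pi|x|\,p^\pm(s,xe_1,0).
\]
Of course, $p^D=0$ for $xy<0$. It follows that
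\begin{align}
p^D(t,x,y)&\sim\frac{\varphi(x)\varphi(y)}{xy}\big(p_0(t,x-y)-p_0(t,\rho)\big),&&xy>0,\label{pD}\\
F_x(s)&\sim\frac{\varphi(x)}{h_\pm(0)}(2\pi s^3)^{-1/2}e^{-x^2/2s},&&s\to\infty,~x/s\to0,~\pm x>0.\label{Fx}
\end{align}
The families $p^\pm(s,\cdot,0)$ are admissible for $d=3$, $k=0$, so Lemma \ref{L3} applies to the normalized densities $F_x$ and $F_y$.

To find the behavior of $U$, put $n_\kappa(x)=\int_0^\infty e^{-\kappa^2s/2}F_x(s)\,ds$. This function solves $Ln_\kappa=\frac12\kappa^2n_\kappa$ on each half-line, $n_\kappa(0)=1$, and $n_\kappa\le Ce^{-\kappa|x|}$ by (\ref{glob}). Thus $n:=n_0=h_\pm/h_\pm(0)$ for $\pm x\ge0$. By Lemma \ref{L2}, $n_\kappa(x/\kappa)\to e^{-|x|}/h_\pm(0)$ as $\kappa\downarrow0$, for $\pm x>0$.

The function $\widehat U(\kappa)n_\kappa$ is the Green function of $\kappa^2/2-L$ with its pole at zero. So $\widehat U(\kappa)=2/\mu(\kappa)$, where $\mu(\kappa)=n_\kappa'(0-)-n_\kappa'(0+)$. We have $\mu(0)=\omega/(h_+(0)h_-(0))$. By Green's formula and dominated convergence,
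\begin{equation}\label{mu}
\mu(\kappa)-\mu(0)=\kappa^2\int n_\kappa n\,dx\sim\kappa\big(h_+(0)^{-2}+h_-(0)^{-2}\big),\qquad\kappa\downarrow0.
\end{equation}
Since $L\le0$, the function $U$ is non-increasing, so the Tauberian theorems used above apply to it.

Let $\omega=0$. Then $n=h/h(0)$ and $\widehat U(\kappa)\sim h(0)^2/\kappa$. Hence $U(s)\sim h(0)^2(2\pi s)^{-1/2}$. By Lemma \ref{L3}(iii), the last term in (\ref{dec}) is equivalent to $h(x)h(y)p_0(t,\rho)$. By (\ref{pD}),
\[
p^D=p_0(t,x-y)-p_0(t,\rho)+o(p_0(t,x-y)).
\]
Indeed, for $xy>0$ the ratio $\varphi(x)\varphi(y)/xy$ is bounded and tends to one if $|y|\to\infty$, while $p_0(t,\rho)\sim p_0(t,x-y)$ if $y$ is bounded. The right-hand side of (\ref{T2c}) is comparable with $p_0(t,x-y)$, so (\ref{T2c}) follows.

Let $\omega>0$. Then $\widehat U(0)=2h_\pm(0)\phi_\pm(0)$, and $\widehat U(0)-\widehat U(\kappa)\sim2\Sigma(0,0)\kappa$ by (\ref{mu}). Applying the Tauberian theorem to $\int_s^\infty U$, and then the monotone density theorem, we get $U(s)\sim2\Sigma(0,0)(2\pi s^3)^{-1/2}$. Comparing values at zero and growth at infinity gives
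\begin{equation}\label{phi}
\phi_\pm(x)=\phi_\pm(0)n(x)+\varphi(x)1_{\{\pm x>0\}}.
\end{equation}

Suppose that $\rho=o(\sqrt t)$. The functions $F_x$, $F_y$, $U$ have masses $n(x)$, $n(y)$, $\widehat U(0)$, and these masses are concentrated on $s=o(t)$. Split the convolution in (\ref{dec}) according to which of the three times is the largest. That time is at least $t/3$, so the corresponding factor can be replaced by its asymptotics. Using (\ref{pD}) and (\ref{Fx}), we get
\begin{align*}
\tfrac12(2\pi t^3)^{1/2}p\sim{}&\varphi(x)\varphi(y)1_{\{xy>0\}}+\phi_{{\rm sgn}\,x}(0)\varphi(x)n(y)\\
&+\phi_{{\rm sgn}\,y}(0)\varphi(y)n(x)+\Sigma(0,0)n(x)n(y).
\end{align*}
By (\ref{phi}), the right-hand side equals $\Sigma(x,y)$. Since $\Sigma=o(t)$, this is (\ref{T2d}).

Suppose that $\rho\ge c\sqrt t$ and, say, $x\to+\infty$. By Lemma \ref{L3}(iv), the last term in (\ref{dec}) is equivalent to $2\theta\phi_+(0)n(y)p_0(t,\rho)$. There are three possibilities.
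\begin{itemize}
\item If $y$ is bounded, then (\ref{pD}) and (\ref{phi}) give $p\sim2\theta\phi_+(y)p_0(t,x-y)$, and $\Sigma\sim x\phi_+(y)$.
\item If $y\to-\infty$, then $p\sim2\theta p_0(t,x-y)/\omega$, and $\Sigma\sim\rho/\omega$.
\item If $y\to+\infty$, then $p^D\sim(e^{2xy/t}-1)p_0(t,\rho)\ge\theta y\,p_0(t,\rho)$ is the main term, and $\Sigma\sim xy$.
\end{itemize}
Each of these agrees with (\ref{T2d}).\qed

\section{Appendix}\label{App}

We first justify Remark 3. Let $v(z)=\bar v(|z|)$ decrease to zero, and suppose that (\ref{H1}) fails. For fixed $\xi$ and $y$, the bridge from $y$ to $t\xi$ satisfies $\Pb(|X_s|\le Cs)\ge1/2$ for $1\le s\le t$. By Jensen's inequality,
\[
\ln Z_v(t,t\xi,y)\ge\frac12\int_1^t\bar v(Cs)\,ds\to\infty.
\]
So no formula of the form (\ref{Tb}) with a finite coefficient holds, for any $\xi$.

Next, let $v$ be radial, and monotone and of one sign for large $r=|z|$. Suppose that there is a positive solution with one of the behaviors at infinity listed in Theorem \ref{T2}. By averaging and reduction of order, the radial equation has a solution $n$ that tends to one. Since $(r^{d-1}n')'=-2r^{d-1}vn$ has constant sign for large $r$, the integral $\int^\infty n'\,dr$ converges only if $\int^\infty r^{1-d}\int_1^rs^{d-1}|v|\,ds\,dr<\infty$ when $d\ge3$, and only if $\int^\infty r^{1-d}\int_r^\infty s^{d-1}|v|\,ds\,dr<\infty$ when $d\le2$. These conditions are (\ref{H2}).

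We finish with the remainder estimate announced in Remark 2. Its proof is the classical treatment of a saddle point near a pole. Let $\mathcal G_\kappa(x,y)$ be the kernel of $(\kappa^2/2-L)^{-1}$, and let
\[
\mathcal A(\kappa)=\kappa e^{\kappa\rho}\big(\mathcal G_\kappa(x,y)-G_\kappa(x-y)\big)-\frac{e^{k\rho}\psi(x)\psi(y)}{\kappa-k}.
\]
The singularity of $\mathcal A$ at $\kappa=k$ is removable.

\begin{proposition}
Let $v$ be bounded and supported in $B_R$, let $\lambda_0>0$, and let $\eps>0$ be small. There is $\delta>0$ such that, as $t\to\infty$, uniformly in $x$ and $y$,
\begin{align*}
p&=p_0(t,x-y)+e^{\lambda_0t}\psi(x)\psi(y)\big(1+O(e^{-\delta t})\big),&&\theta\le k-\eps,\\
p&=p_0(t,x-y)\big(1+O(t^{-1})\big)+\Psi+(2\pi t)^{-1/2}e^{-\rho^2/2t}\mathcal A(\theta),&&k-\eps\le\theta\le1/\eps.
\end{align*}
The remainder in the second formula is $O(p/t)$.
\end{proposition}
\begin{proof}
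If $|x|\le R+1$, the first formula follows from the spectral gap, and the second is not needed. Let $|x|>R+1$. Take $\eps$ so small that $k>3\eps$ and $\lambda_0$ is the only point of the spectrum in $[(k-3\eps)^2/2,\infty)$. Consider the strip $k-2\eps\le{\rm Re}\,\kappa\le2/\eps$. Below, $N$ is a constant that depends only on $d$.

The function $\chi=\mathcal G_\kappa(x,\cdot)-G_\kappa(x-\cdot)$ satisfies
\[
\chi=(\kappa^2/2-L)^{-1}\big(vG_\kappa(x-\cdot)\big)=G_\kappa*\big(v\chi+vG_\kappa(x-\cdot)\big).
\]
On $B_R$, the asymptotics of the Hankel function gives $|G_\kappa(x-\cdot)|\le C|\kappa|^N|x|^{\frac{1-d}2}e^{-|x|{\rm Re}\,\kappa}$. For $|\kappa-k|\ge\eps$, the resolvent is uniformly bounded in $L^2$. So the first representation and interior estimates give a bound of the same form for $\chi$ on $B_R$. The second representation then gives
\[
|\mathcal A(\kappa)|\le C|\kappa|^N\big(|x|(1+|y|)\big)^{\frac{1-d}2}.
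\]
By the maximum principle, this holds in the whole strip.

Represent the semigroups by integrals of the resolvents over the parabola $\lambda=\kappa^2/2$, ${\rm Re}\,\kappa=k+\eps$. The pole term gives exactly $\Psi$, so
\[
p-p_0=\Psi+\frac1{2\pi i}\int_{{\rm Re}\,\kappa=k+\eps}e^{\kappa^2t/2-\kappa\rho}\mathcal A(\kappa)\,d\kappa.
\]
If $\theta\le k-\eps$, move the contour to ${\rm Re}\,\kappa=k-\eps$. By (\ref{psi}), the last term is then $O(e^{(\lambda_0-\eps^2/2)t}\psi(x)\psi(y))$. Also, $1-\Phi(\sigma)\le e^{-\eps^2t/2}$.

If $k-\eps\le\theta\le1/\eps$, move the contour to $\kappa=\theta+i\zeta$, $\zeta\in\R$. There the exponential equals $e^{-\rho^2/2t-\zeta^2t/2}$. Expand $\mathcal A$ at $\theta$, and bound $\mathcal A''$ by Cauchy's estimate. The linear term integrates to zero. Since $|x|\asymp t$, the error is $O(t^{-1-d/2}e^{-\rho^2/2t})=O(p_0(t,x-y)/t)$. Finally, $p\ge cp_0$ in this region, by Lemma \ref{L1} and Jensen's inequality.
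\end{proof}

\end{document}
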